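\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{\textbf{Approximating Combinatorial Contracts\\ without Best Responses}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study single-agent combinatorial contracts on $n$ actions when one party
knows the reward function $f$, another knows the cost function $c$, and no
oracle reveals the agent's best response. D\"utting et al.\ (SODA 2026) showed
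that polynomial communication gives no finite approximation when $f$ and $c$
are both submodular or both supermodular. For submodular rewards and
supermodular costs they proved hardness only of exact optimization, leaving
approximation unresolved. We settle this case. For $b$ between
$\Theta(\log n)$ and $\Theta(n)$, the best ratio achievable with
$2^{\Theta(b)}$ bits is $b^{\Theta(n/b)}$. In particular, every polynomial
ratio requires $2^{\Omega(n)}$ bits. If the guarantee is needed only in
expectation, the answer is $\Theta(n\log\log n)$: sending $n$ numbers achieves
this ratio, and improving it by more than a constant factor requires
$2^{\Omega(n)}$ bits. For estimating the optimal utility with polynomial
communication, the threshold is $\Theta(n^{3/2})$. Our protocols build on the
reward-side scale certificate of Deng, Li, and Liu, in which singleton rewards
anchor the principal's retained share. We replace their oracle search by
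certifying an anchor or sampling one, and we prove that both replacements are
asymptotically optimal.
\end{abstract}

\section{Introduction}

A principal who delegates a task often sees its result but not the work behind
it. A contract responds to this by making pay depend on the result. Algorithmic
contract theory asks how much information and computation are needed to choose
such a contract well~\cite{DFT24}.

In the combinatorial-action model of D\"utting, Ezra, Feldman, and
Kesselheim~\cite{DEFK21}, the work is a subset $S$ of $n$ actions. It produces
expected reward $f(S)$ for the principal and costs the agent $c(S)$. A linear
contract names the share $\delta\in[0,1]$ of the reward that the principal
retains. The agent receives the rest and selects a \emph{best response}
\[
 S_\delta\in\arg\max_{S\subseteq[n]}\{(1-\delta)f(S)-c(S)\}.
\]
The principal then earns
\[
 P(\delta)=\delta f(S_\delta).
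\]
We write $P^*=\max_\delta P(\delta)$ and call $\delta$ \emph{$R$-approximate}
if $P(\delta)\geq P^*/R$.

Given an oracle that returns $S_\delta$, approximation is well understood.
Deng, Li, and Liu~\cite{DLL26} recently obtained a $(1-\eps)$ fraction of $P^*$
with $O(n\log(n+1)/\eps)$ queries, for monotone subadditive rewards and
arbitrary costs. A best-response oracle, however, depends on $f$ and $c$
jointly. In many applications the principal knows what work is worth, the agent
knows what it costs, and nobody starts out knowing both.

D\"utting, Feldman, Gal-Tzur, and Rubinstein~\cite{DFGR26} formalized this
situation as a communication problem in which Alice holds $f$ and Bob holds
$c$. The problem is trivial if either function is additive, and it is easy for
supermodular rewards and submodular costs~\cite{DFG24}. If the functions are
both submodular or both supermodular, they show that polynomial communication
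cannot approximate $P^*$ within any finite factor. This leaves submodular
rewards and supermodular costs, the familiar economic setting of diminishing
returns and rising marginal costs. There they prove that \emph{exact}
optimization needs exponential communication. Their classification
\cite[Table~1]{DFGR26} has no approximation result for this case, and they list
approximability under supermodular costs as open. The result of~\cite{DLL26}
answers the question when best responses are available. It does not address
communication, where we know of no earlier positive or negative approximation
result for this case.

The scheme of~\cite{DLL26} needs its oracle for two purposes. One query
computes the maximum welfare, which together with a singleton reward positions
a short geometric grid of contracts. The other queries reveal what each grid
point earns. We show that the first use is dispensable and that the second is
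not, and we determine what its absence costs.

\begin{theorem}[Communication--approximation tradeoff]\label{thm:tradeoff}
Let $f$ be monotone submodular and $c$ monotone supermodular.
\begin{enumerate}
\item[(i)] For every integer $2\leq b\leq n$, a deterministic protocol sends
$O(n2^b)$ numbers and returns a $2(2b+1)^{\lceil n/b\rceil+1}$-approximate
contract.
\item[(ii)] There is an absolute constant $C$ such that, for
$C\log_2 n\leq b\leq n/C$, every randomized protocol that returns a
$b^{n/(Cb)}$-approximate contract with probability at least $2/3$ communicates
$2^{\Omega(b)}$ bits.
\end{enumerate}
\end{theorem}

Thus polynomial communication achieves the ratio
$2^{O(n\log\log n/\log n)}$ and cannot achieve $2^{o(n\log\log n/\log n)}$. The
ratio is finite, unlike in the two hard cases of~\cite{DFGR26}, but it is nearly
exponential. It drops sharply if the principal accepts a guarantee on average
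over the coins of the protocol. The contract is still drawn before the agent
acts.

\begin{theorem}[Approximation in expectation]\label{thm:expectation}
Let $f$ be monotone submodular and $c$ monotone supermodular.
\begin{enumerate}
\item[(i)] There is a randomized protocol in which Bob sends his $n$ singleton
costs and Alice outputs a contract $\widehat\delta$ with
$\E[P(\widehat\delta)]\geq P^*/O(n\log\log n)$.
\item[(ii)] There is an absolute constant $C$ such that, for large $n$, every
protocol that guarantees $\E[P(\widehat\delta)]\geq CP^*/(n\log\log n)$
communicates $2^{\Omega(n)}$ bits.
\end{enumerate}
\end{theorem}

Both upper bounds hold more generally for monotone subadditive rewards and
superadditive costs. The lower bounds apply to any algorithm that examines $f$
and $c$ separately. This includes algorithms with \emph{demand queries}, which
maximize $f(S)-\sum_{i\in S}p_i$ for given prices $p$, and \emph{supply
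queries}, which maximize $\sum_{i\in S}p_i-c(S)$.

\begin{corollary}[Oracle separation]\label{cor:separation}
For monotone submodular rewards and monotone supermodular costs, and every fixed
$d$, finding an $n^d$-approximate contract with probability $2/3$ requires
$2^{\Omega(n)}$ value, demand, and supply queries. By~\cite{DLL26},
$O(n\log(n+1))$ best-response and value queries find a $2$-approximate one.
\end{corollary}

Our starting point is the anchoring idea of~\cite{DLL26}. The reward of a set
lies within a factor $n$ of its largest singleton reward. A retained share that
earns about $W$, the maximum welfare, is therefore close to $W/f(\{j\})$ for
some action $j$. For our cost class, $W$ can be replaced by the largest
singleton welfare, which Alice learns from $n$ numbers. She then holds a short
list of contracts that contains a good one, but she cannot test them.

Our deterministic protocol looks for an anchor $j$ that it can \emph{certify}:
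if some small set ending in $j$ beats every set of lower-reward actions by a
margin, then the agent must generate reward at least $f(\{j\})$. Our randomized
protocol \emph{samples} from the list. It mixes a wide grid, which is good when
$P^*$ is far below the welfare, with a narrow grid, which is good otherwise.
The factor $\log\log n$ is the width of the narrow grid around each anchor.

The lower bounds make all anchors public and hide how much welfare each one
adds. We encode two arbitrary set systems in $f$ and $c$, so that the agent can
use only their common members. An action can then be made profitable or useless
by a private instance of set disjointness. Suitable random choices of the hidden
increments defeat certification and sampling at exactly the rates of the two
protocols.

As a further result, we consider estimating $P^*$ without producing a contract.
This task has a different threshold. Polynomial communication gives an estimate
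within a factor $2n^{3/2}$ and cannot give one within $o(n^{3/2})$.

Section~\ref{sec:related} discusses earlier work and
Section~\ref{sec:model} defines the communication model.
Section~\ref{sec:upper} gives the two protocols, and Section~\ref{sec:lower}
gives the matching lower bounds. Section~\ref{sec:beyond} states the estimation
result, which is proved in the appendix. Section~\ref{sec:conclusion} lists the
questions that remain.

\section{Related work}\label{sec:related}

Optimal contracts can be computed efficiently for gross-substitutes rewards with
additive costs~\cite{DEFK21}, for several wider classes~\cite{FY25,BDFS26}, and
for supermodular rewards with submodular costs~\cite{DDPP24,DFG24}. With
submodular rewards, additive costs, and value queries alone, no constant-factor
approximation runs in polynomial time unless
$\mathsf{P}=\mathsf{NP}$~\cite{EFS24}. That result has no communication
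analogue, since Bob can send an additive cost function in full.

Approximation schemes with best-response access were developed
in~\cite{DEFK21,DEFK25,DFGR26,DLL26}. The first of these depends on bit lengths.
The next two anchor the search at a singleton cost, and the last anchors it at a
singleton reward. The work closest to ours is~\cite{DLL26} on the algorithmic
side and~\cite{DFGR26} on the communication side. The exact lower bound
of~\cite{DFGR26} holds even when the parties share a best-response oracle. Ours
cannot hold in that model, because an approximation scheme exists there.

Several of our tools are borrowed. Drawing a random scale from a geometric grid
is standard in pricing~\cite{BBM08,CTT19}. Chains of actions that build up
welfare while each yields the same small profit appear in~\cite{DRT19}, and in
combinatorial form in~\cite{DFGR26,DLL26}. Reducing set disjointness to an
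optimization problem through a family of sets with small intersections follows
the approach of~\cite{Nis02,NS06}. The greedy covering step in our estimation
protocol is in the spirit of valuation sketching~\cite{BDFKNR12}.

\section{Model, objective, and communication}\label{sec:model}

Throughout, $f,c:2^{[n]}\to\mathbb{R}_{\geq0}$ are monotone and vanish on the
empty set, and $n\geq2$. A function is \emph{submodular} if its marginal values
do not increase as the set grows, and \emph{supermodular} if they do not
decrease. A submodular reward is subadditive, meaning
$f(S\cup T)\leq f(S)+f(T)$. A supermodular cost is superadditive, meaning
$c(S\cup T)\geq c(S)+c(T)$ for disjoint $S,T$. We abbreviate $f_j=f(\{j\})$ and
$c_j=c(\{j\})$. For a vector $x$ we write $x(S)=\sum_{j\in S}x_j$, and for a
real $x$ we write $x^+=\max\{x,0\}$.

\paragraph{Utilities and welfare.}
Under the contract $\delta$, the agent's utility from $S$ is
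\[
 u_\delta(S)=(1-\delta)f(S)-c(S).
\]
The response $S_\delta$ maximizes $u_\delta$, with ties going to the larger
reward. The \emph{welfare} of $S$ is $u_0(S)$, and $W=\max_Su_0(S)$.

\paragraph{Protocols.}
Alice knows $f$ and Bob knows $c$. They share random coins and have unlimited
computational power. The cost of a protocol is the largest number of bits that
it ever exchanges. One designated party produces the output, which need not be
transmitted. All guarantees must hold on every input.

Multiplying $f$ and $c$ by a common constant changes no response or ratio, so we
take their values to be $B$-bit integers. A \emph{number} is a message of
$O(B+\log n)$ bits, and \emph{polynomial communication} means polynomial in $n$
and $B$. Our protocols send a count of numbers that does not depend on $B$. Our
hard instances have $B=O(n^2)$.

\section{Reward anchors without an oracle}\label{sec:upper}

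In this section we assume only that $f$ is subadditive and $c$ is superadditive.
We first collect what singleton values say about the agent's response. We then
turn this information into a deterministic protocol and a randomized one.

\subsection{From best responses to singleton values}

We use the following known facts about the response curve.

\begin{lemma}[{\cite{DEFK21,DEFK25}; \cite[Lemmas 4 and 5]{DLL26}}]
\label{lem:known}
Let $f$ be normalized, monotone, and subadditive, and let $c$ be normalized and
nonnegative. Then $f(S_\delta)$ is nonincreasing in $\delta$,
\[
 W=\int_0^1f(S_\delta)\,d\delta,
 \qquad\text{and}\qquad P^*\leq W\leq nP^*.
\]
\end{lemma}

The integral formula holds because $\max_Su_\delta(S)$ falls from $W$ at
$\delta=0$ to zero at $\delta=1$, with slope $-f(S_\delta)$ almost everywhere.

Our assumptions on $f$ and $c$ give
\begin{equation}\label{eq:subadd}
 u_\delta(S\cup T)\leq u_\delta(S)+u_\delta(T)
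 \qquad\text{for disjoint }S,T.
\end{equation}
Let $w=\max_j(f_j-c_j)$ be the largest singleton welfare. If $w\leq0$, then
$W=0$ by~\eqref{eq:subadd}, and every contract is optimal. Otherwise
$w\leq W\leq nw$, so $w$ can stand in for the welfare query of~\cite{DLL26}.

An anchor can be used in two directions. It limits what a contract can earn, and
with a witness it guarantees what a contract does earn.

\begin{lemma}[Two-sided anchoring]\label{lem:anchor}
Number the actions so that $f_1\leq\cdots\leq f_n$.
\begin{enumerate}
\item[(i)] Every contract satisfies
\[
 P(\delta)\leq G(\delta):=\sum_{j=1}^n\delta f_j\,\one[\delta f_j\leq w].
\]
\item[(ii)] Suppose that $T\subseteq[j]$ has at most $b$ actions and that
$u_0(T)\geq u_0(S)+g$ for every $S\subseteq[j-1]$, where $g>0$. Then
$\delta=g/(2bf_j)$ is a contract and $P(\delta)\geq g/(2b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $j\in S_\delta$. Optimality of $S_\delta$ and~\eqref{eq:subadd}
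give
\[
 u_\delta(S_\delta\setminus\{j\})\leq u_\delta(S_\delta)
 \leq u_\delta(S_\delta\setminus\{j\})+u_\delta(\{j\}).
\]
Hence $u_\delta(\{j\})\geq0$, that is, $\delta f_j\leq f_j-c_j\leq w$. The claim
follows from $f(S_\delta)\leq\sum_{j\in S_\delta}f_j$.

For (ii), taking $S=\varnothing$ shows $g\leq u_0(T)\leq f(T)\leq bf_j$. Thus
$f_j>0$ and $\delta\leq1/2$. For every $S\subseteq[j-1]$,
\[
 u_\delta(T)=u_0(T)-\delta f(T)\geq u_0(T)-g/2>u_0(S)\geq u_\delta(S).
\]
So $S_\delta$ contains an action numbered $j$ or higher. By monotonicity
$f(S_\delta)\geq f_j$, and therefore $P(\delta)\geq\delta f_j=g/(2b)$.
\end{proof}

\subsection{Certifying an anchor}

Part (ii) of Lemma~\ref{lem:anchor} requires an upper bound on the welfare of
all lower-reward sets. The parties obtain one by cutting the sorted actions into
blocks and solving each block exactly. They then use the last block whose
welfare dwarfs that of all earlier blocks together.

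\begin{algorithm}[H]
\caption{Certified anchor}\label{alg:certify}
\begin{algorithmic}[1]
\Require A block size $b\geq2$.
\State Alice announces a numbering with $f_1\leq\cdots\leq f_n$. Cut it into
       $L=\lceil n/b\rceil$ consecutive blocks $I_1,\ldots,I_L$ of size at
       most $b$.
\State Bob sends $c(T)$ for every set $T$ contained in a block.
\State Alice computes $W_i=\max_{T\subseteq I_i}u_0(T)$ and
       $V_i=W_1+\cdots+W_i$, with $V_0=0$.
\If{$V_L=0$} \Return $\delta=0$.
\EndIf
\State Let $i$ be the last index with $W_i>0$ and $W_i\geq2bV_{i-1}$.
\State For each $j$, let $x_j$ be the maximum welfare of a subset of
       $I_i\cap[j]$, with $x_0=0$.
\State Choose $j\in I_i$ with $x_j-x_{j-1}\geq W_i/b$.
\State \Return $\delta=W_i/(4b^2f_j)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}, part (i)]
Algorithm~\ref{alg:certify} sends at most $n+L2^b$ numbers. By~\eqref{eq:subadd}
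we have $W\leq V_L$, so the case $V_L=0$ is trivial. Otherwise the index $i$
exists, because the first block of positive welfare qualifies. The action $j$
exists because $x_j$ rises from $0$ to $W_i$ in at most $b$ steps.

Let $T\subseteq I_i\cap[j]$ have welfare $x_j$. By~\eqref{eq:subadd}, every
$S\subseteq[j-1]$ satisfies
\[
 u_0(S)\leq V_{i-1}+x_{j-1}
 \leq\frac{W_i}{2b}+x_j-\frac{W_i}{b}
 =u_0(T)-\frac{W_i}{2b}.
\]
Lemma~\ref{lem:anchor}(ii) with $g=W_i/(2b)$ shows that the returned contract
earns at least $W_i/(4b^2)$.

Every later block $i'$ has $W_{i'}<2bV_{i'-1}$, so
$V_{i'}\leq(2b+1)V_{i'-1}$. Also $V_i\leq2W_i$. Consequently
\[
 P^*\leq V_L\leq2(2b+1)^{L-1}W_i
 \leq8b^2(2b+1)^{L-1}P(\delta)\leq2(2b+1)^{L+1}P(\delta).\qedhere
\]
\end{proof}

\subsection{Sampling an anchor}

Assume $w>0$ and restrict attention to the contracts $2^{-k}$ with $k\geq1$. For
$\delta\in(2^{-k},2^{1-k}]$, Lemma~\ref{lem:known} gives
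$f(S_\delta)\leq f(S_{2^{-k}})$. Applying this to an optimal contract, and then
inside the integral formula, yields
\begin{equation}\label{eq:grid}
 \max_{k\geq1}P(2^{-k})\geq\frac{P^*}{2},
 \qquad
 \sum_{k\geq1}P(2^{-k})\geq W.
\end{equation}
The grid is infinite, but the anchors discard almost all of it. For
$0<\theta\leq w/2$, define
\[
 D(\theta)=\{k\geq1:G(2^{-k})\geq\theta\}.
\]
This set depends only on $w$ and the singleton rewards. It is nonempty: an
action of welfare $w$ has $f_j\geq w$, so $2^{-k}f_j\in[w/2,w]$ for some
$k\geq1$.

\begin{lemma}[Few relevant scales]\label{lem:scales}
For $0<\theta\leq w/2$,
\[
 |D(\theta)|\leq n\Bigl(\log_2\frac w\theta+3\Bigr)
 \qquad\text{and}\qquad
 \sum_{k\notin D(\theta)}P(2^{-k})\leq2n\theta.
\]
\end{lemma}

\begin{proof}
Fix $j$ and consider the numbers $2^{-k}f_j$. At most $\log_2(w/\theta)+1$ of
them lie in $[\theta,w]$, and those below $\theta$ sum to at most $2\theta$.
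Hence
\[
 |D(\theta)|\leq\sum_k\min\Bigl\{1,\frac{G(2^{-k})}{\theta}\Bigr\}
 \leq\sum_j\sum_{k:\,2^{-k}f_j\leq w}
      \min\Bigl\{1,\frac{2^{-k}f_j}{\theta}\Bigr\}
 \leq n\Bigl(\log_2\frac w\theta+3\Bigr).
\]
If $k\notin D(\theta)$, every term of $G(2^{-k})$ is below $\theta$. Summing
these terms one action at a time gives
$\sum_{k\notin D(\theta)}G(2^{-k})\leq2n\theta$. Lemma~\ref{lem:anchor}(i)
completes the proof.
\end{proof}

\begin{algorithm}[H]
\caption{Sampled anchor}\label{alg:sample}
\begin{algorithmic}[1]
\State Bob sends $c_1,\ldots,c_n$, and Alice computes $w$.
\If{$w\leq0$} \Return $\delta=0$.
\EndIf
\State Let $\Lambda=\log_2n+5$. By a fair coin, set $\theta=w/(4n)$ or
       $\theta=w/(2\Lambda)$.
\State \Return $\delta=2^{-k}$ for a uniformly random $k\in D(\theta)$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:expectation}, part (i)]
Suppose first that $P^*<w/\Lambda$, and consider $\theta=w/(4n)$. By
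Lemma~\ref{lem:scales} and~\eqref{eq:grid}, the set $D(\theta)$ has at most
$n\Lambda$ elements, and their utilities sum to at least $W-w/2\geq w/2$. The
expected utility of Algorithm~\ref{alg:sample} is therefore at least
\[
 \frac12\cdot\frac{w}{2n\Lambda}\geq\frac{P^*}{4n}.
\]

Now suppose that $P^*\geq w/\Lambda$, and consider $\theta=w/(2\Lambda)$.
By~\eqref{eq:grid}, some $k$ has $P(2^{-k})\geq P^*/2\geq\theta$.
Lemma~\ref{lem:anchor}(i) places this $k$ in $D(\theta)$, and
$|D(\theta)|\leq n(\log_2\Lambda+4)$. The expected utility is at least
$P^*/(4n(\log_2\Lambda+4))$. In both cases the ratio is $O(n\log\log n)$.
\end{proof}

\section{Hiding the profitable anchor}\label{sec:lower}

The hard instances have public rewards at widely separated scales. In effect a
contract selects one scale and asks for some amount of profit, and it collects
only if that scale adds enough welfare. We first make this precise. We then show
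that the welfare increments can be concealed from any short protocol, and
finally choose them at random.

\subsection{From set systems to contracts}

A \emph{ranked instance} is built from public and private data. Publicly, the
actions are partitioned into \emph{ranks} $1,2,\ldots$, and each action $i$ has
a nonnegative integer \emph{weight} $v_i$. Put
\[
 \lambda=v([n])+1,\qquad M=2^n\lambda,\qquad
 r_i=M^\rho\quad\text{for an action $i$ of rank $\rho$}.
\]
Privately, Alice holds a family $\cA$ and Bob holds a family $\cB$ of action
sets. Both contain $\varnothing$ and are closed under taking subsets. Members of
$\cA\cap\cB$ are called \emph{feasible}. With
$\nu_{\mathcal F}(S)=|\{T\subseteq S:T\notin\mathcal F\}|$, define
\[
 f(S)=r(S)-\lambda\nu_{\cA}(S),\qquad
 c(S)=r(S)-v(S)+\lambda\nu_{\cB}(S).
\]
Each party can compute its own function. All our instances have
$\lambda=2^{O(n)}$, so all values have $O(n^2)$ bits.

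\begin{lemma}[Encoding]\label{lem:encoding}
The function $f$ is normalized, monotone, and submodular, and $c$ is normalized,
monotone, and supermodular. For every $\delta$, the response $S_\delta$ is a
feasible set maximizing $v(S)-\delta r(S)$, and $P(\delta)=\delta r(S_\delta)$.
\end{lemma}

\begin{proof}
The function $\nu_{\mathcal F}$ is a sum of indicators $\one[T\subseteq S]$ over
nonempty sets $T$. It is therefore normalized, monotone, and supermodular, and
its marginal values are at most $2^{n-1}$. Since $r_i\geq2^n\lambda>v_i$, the
stated properties of $f$ and $c$ follow. We have
\[
 u_\delta(S)=v(S)-\delta r(S)-(1-\delta)\lambda\nu_{\cA}(S)
             -\lambda\nu_{\cB}(S).
\]
Both counts vanish on a feasible set. An infeasible set has $r(S)\geq\lambda$
and at least one positive count, so its utility is at most $v(S)-\lambda<0$. It
is worse than the empty set.
\end{proof}

Let $H_\rho$ be the largest weight of a feasible set that uses only ranks up to
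$\rho$, with $H_0=0$. The \emph{increment} of rank $\rho$ is
$\Delta_\rho=H_\rho-H_{\rho-1}$. For $\delta>0$, let $\rho(\delta)$ be the
largest rank with $\delta M^\rho\leq2\lambda$, and put
\[
 \theta(\delta)=\delta M^{\rho(\delta)},\qquad
 Z(\delta)=\theta(\delta)\cdot
           \one\bigl[\theta(\delta)\leq2\Delta_{\rho(\delta)}\bigr].
\]
Set $Z(\delta)=0$ if $\delta=0$ or no such rank exists. The quantities
$\rho(\delta)$ and $\theta(\delta)$ depend only on public data. They are the
scale selected and the profit requested.

\begin{lemma}[Profit from increments]\label{lem:profit}
Every ranked instance has $P^*\leq2\max_\rho\Delta_\rho$. If every rank of
positive increment consists of a single action, then also
\[
 P^*\geq\tfrac14\max_\rho\Delta_\rho
 \qquad\text{and}\qquad
 P(\delta)\leq1+2Z(\delta)\quad\text{for all }\delta.
\]
\end{lemma}

\begin{proof}
Suppose that $P(\delta)>0$, and let $\rho$ be the highest rank in $S=S_\delta$.
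Let $S'$ be a feasible set of weight $H_{\rho-1}$ that uses only lower ranks.
Then $r(S')\leq nM^{\rho-1}\leq M^\rho/2\leq r(S)/2$. Optimality of $S$ gives
$\delta(r(S)-r(S'))\leq v(S)-v(S')\leq\Delta_\rho$, and hence
\begin{equation}\label{eq:profit}
 \delta M^\rho\leq P(\delta)=\delta r(S)\leq2\Delta_\rho<2\lambda.
\end{equation}
This proves the first claim. It also shows that $\Delta_\rho>0$ and
$\rho\leq\rho(\delta)$.

Now assume the single-action condition. Then
$r(S)\leq M^\rho+nM^{\rho-1}\leq2M^\rho$. If $\rho=\rho(\delta)$,
then~\eqref{eq:profit} gives $Z(\delta)=\theta(\delta)$, and
$P(\delta)\leq2\theta(\delta)$. If $\rho<\rho(\delta)$, then
$P(\delta)\leq2\theta(\delta)/M\leq4\lambda/M\leq1$.

For the lower bound, take a rank with $\Delta_\rho>0$ and let
$\delta=\Delta_\rho/(4M^\rho)$. A feasible set of weight $H_\rho$ that uses
ranks up to $\rho$ has $r$-value at most $2M^\rho$. Its utility is at least
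$H_\rho-\Delta_\rho/2>H_{\rho-1}$. So $S_\delta$ contains an action of rank at
least $\rho$, and $P(\delta)\geq\delta M^\rho=\Delta_\rho/4$.
\end{proof}

\subsection{Concealing the increments}

A \emph{layout} with parameter $s$ is a list of ranks, each of one of three
kinds. A \emph{setting} $\ell$ assigns a level $\ell_j\in\{0,\ldots,s\}$ to
every action of the third kind. Each rank has a \emph{height}.
\begin{itemize}
\item A \emph{plain} rank is one action. Its height is its weight.
\item A \emph{pool} consists of $8s$ actions with a common weight $q$. Its
height is $2sq$.
\item A \emph{gated} rank is one action $j$, attached to the latest pool before
it. If that pool has common weight $q$, the height is $v_j+(s+\ell_j)q$.
\end{itemize}
A layout with fewer than $n$ actions is padded at the end with plain ranks of
weight zero. The layout will be public and the setting will be hidden. We use
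the lower bound for set disjointness in the following form.

\begin{theorem}[{\cite{KS92,Raz92}}]\label{thm:disj}
Let $N\geq3$. Alice and Bob receive sets $X,Y\subseteq[N]$ with
$|X|=|Y|=\lfloor(N+1)/4\rfloor$ and $|X\cap Y|\leq1$. Every public-coin protocol
that decides whether they intersect, with error at most $1/3$ on each such
input, communicates $\Omega(N)$ bits.
\end{theorem}

\begin{lemma}[Hidden settings]\label{lem:hiding}
Fix a layout with parameter $s$, and suppose that
$N=\lfloor e^{s/4}/s\rfloor\geq3$. Each setting can be assigned a distribution
over ranked instances, with the ranks and weights of the layout, such that the
following hold.
\begin{enumerate}
\item[(i)] In every instance drawn, $H_\rho$ is the largest height among ranks
$1,\ldots,\rho$.
\item[(ii)] Draw a setting $\ell$ from any distribution, draw an instance for
it, and let $\widehat\delta$ be the output of a protocol of cost $\Gamma$. For
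every measurable $\phi$ with values in $[0,1]$,
\[
 \E[\phi(\ell,\widehat\delta)]\leq
 \sup_\delta\E_\ell[\phi(\ell,\delta)]
 +O\Bigl(n\sqrt{(\Gamma+1)/N}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Hoeffding's inequality, a uniform word in $[4]^{2s}$ agrees with a fixed word
in more than $s$ positions with probability at most $e^{-s/4}$. Greedy selection
thus gives at least $e^{s/4}$ words, any two of which agree in at most $s$
positions. Index $sN$ of them by pairs $(t,a)\in[s]\times[N]$. Identify each
pool with $[2s]\times[4]$, and let $T_{t,a}$ be the graph of word $(t,a)$
restricted to its first $s+t$ positions. Then $|T_{t,a}|=s+t$, and sets with
different indices share at most $s$ elements.

For $z\in\{0,1\}$, let $\mu_z$ be the uniform distribution on the inputs of
Theorem~\ref{thm:disj} with $|X\cap Y|=z$. For each gated action $j$ and each
$t\in[s]$, independently draw $(X_{j,t},Y_{j,t})$ from $\mu_1$ if $t=\ell_j$ and
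from $\mu_0$ otherwise. Both families receive the following public sets:
\begin{itemize}
\item each plain singleton;
\item each set of at most $2s$ actions from a single pool;
\item each set $\{j\}\cup T$, where $j$ is gated and $T$ consists of at most $s$
actions from its pool.
\end{itemize}
Alice adds $\{j\}\cup T_{t,a}$ for all $a\in X_{j,t}$, and Bob adds
$\{j\}\cup T_{t,a}$ for all $a\in Y_{j,t}$. Here $T_{t,a}$ is taken in the pool
of $j$. Both then close their families under subsets.

To prove (i), consider the feasible sets whose highest rank is $\rho$. If $\rho$
is plain or a pool, their largest weight is clearly the height. If $\rho$ is a
gated action $j$, they have the form $\{j\}\cup T$, and every $T$ of size at
most $s$ in its pool is allowed. A larger $T$ must lie in one of Alice's sets
$T_{t,a}$ and one of Bob's. Their indices must coincide, so
$a\in X_{j,t}\cap Y_{j,t}$. Such an $a$ exists exactly when $t=\ell_j$. The
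largest possible size of $T$ is therefore $s+\ell_j$, as required.

To prove (ii), consider two input distributions of the above product form that
differ only in whether one pair follows $\mu_0$ or $\mu_1$. Suppose that the
resulting outputs have total variation distance $\gamma>0$. Then some event
about the output has probabilities that differ by $\gamma$. Given an input of
Theorem~\ref{thm:disj}, the parties apply a public random permutation of $[N]$.
This makes the input distributed exactly as $\mu_0$ or $\mu_1$. They sample the
other pairs publicly, run the protocol, and spend one bit to announce whether
the event occurred. After $O(\gamma^{-2})$ independent repetitions they decide
disjointness with error at most $1/3$. Hence $\gamma=O(\sqrt{(\Gamma+1)/N})$.

Any setting is reached from the all-zero setting by changing at most $n$ pairs.
So its output distribution is within $O(n\sqrt{(\Gamma+1)/N})$ of the output
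distribution for the all-zero setting. The latter does not depend on $\ell$,
which gives (ii).
\end{proof}

In both layouts below, no pool is higher than the highest earlier rank, for any
setting in the support of our distribution. Pools then have increment zero, and
all of Lemma~\ref{lem:profit} applies.

\subsection{The resulting lower bounds}

For Theorem~\ref{thm:tradeoff}, we let the welfare grow by a factor of about
$s/2$ for every $10s$ actions. Each step of this growth is made by one of two
actions that the protocol cannot tell apart.

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}, part (ii)]
Let $s=2\lceil b/2\rceil$ and $L=\lfloor(n-1)/(10s)\rfloor$. The layout begins
with one plain action of weight $2s$ and continues with $L$ stages. Stage $i$
consists of a pool with common weight $q_i=(s/2+1)^{i-1}$, followed by $s$ pairs
of gated actions. Both actions in pair $g\in[s]$ have weight $gsq_i$. In each
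pair, a uniformly random action gets level $s$ and the other gets level $0$.

The two heights in pair $g$ are $(g+2)sq_i$ and $(g+1)sq_i$. By induction, the
largest height before stage $i$ is $2sq_i$, and the largest height after it is
$(s+2)sq_i=2sq_{i+1}$. Thus the pool and the level-$0$ actions have increment
zero, while each level-$s$ action has increment $sq_i$. Lemma~\ref{lem:profit}
gives $P^*\geq sq_L/4$.

Let $\phi(\ell,\delta)$ be $1$ if $\rho(\delta)$ is a gated action of level $s$,
and $0$ otherwise. For fixed $\delta$ its expectation is at most $1/2$. If
$\phi(\ell,\delta)=0$, then $Z(\delta)\leq4s$, because the only other positive
increment is that of the first action. In this case
\[
 P(\delta)\leq1+8s\leq9s\leq36P^*/q_L.
\]
So a protocol that achieves a ratio below $q_L/36$ with probability $2/3$ has
$\E[\phi(\ell,\widehat\delta)]\geq2/3$. Lemma~\ref{lem:hiding}(ii) then forces
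$\Gamma+1=\Omega(N/n^2)$. This is $2^{\Omega(b)}$ when $b\geq C\log_2n$ and $C$
is large.

Finally, for $b\leq n/C$ and large $C$ we have $L-1\geq n/(40b)$ and
$s/2+1\geq\sqrt b$. Hence $q_L/36\geq b^{n/(80b)}/36>b^{n/(Cb)}$.
\end{proof}

The layout for Theorem~\ref{thm:expectation} follows the two cases in the
analysis of Algorithm~\ref{alg:sample}. It first accumulates welfare of order
$n\log n$, in steps of unknown position and size, so that any fixed contract
earns only $O(1)$ on average. It then hides one large step among $\Theta(n)$
positions and $\Theta(\log\log n)$ sizes.

\begin{proof}[Proof of Theorem~\ref{thm:expectation}, part (ii)]
Let $m$ be the largest power of two with $20m\leq n$. Let $L$ be the largest
power of two with $L\leq\frac12\log_2m$, and let
$K=\lfloor\frac12\log_2L\rfloor$. For large $n$ we have
$K=\Theta(\log\log n)$, $2^L\leq m/L$, and $\sqrt L\geq2^K\geq K\geq1$. Take
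$s=m$ and list the following ranks, which use $20m$ actions in total.
\begin{enumerate}
\item Plain actions of weights $1,2,\ldots,2m$.
\item A pool with common weight $1$.
\item $L$ groups of $m/L$ gated actions. Those in group $g\in[L]$ have weight
$gm$.
\item A pool with common weight $L/2$.
\item $m$ gated actions of weight $(L/2+2)m$.
\end{enumerate}
In each group of part 3, draw $x$ uniformly from $[L]$ and select $2^x$ of its
actions uniformly. Give them the levels $m/2^x,2m/2^x,\ldots,m$ in rank order.
In part 5, select one action uniformly and give it level $m/2^y$, where $y$ is
uniform in $[K]$. All other levels are zero.

The increments in part 1 equal $1$, and the first pool has height $2m$. An
action $j$ of group $g$ has height $(g+1)m+\ell_j$. So group $g$ raises the
largest height from $(g+1)m$ to $(g+2)m$, and each selected action contributes
$m/2^x$. The second pool has height $Lm<(L+2)m$. An action $j$ of part 5 has
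height $(L+2)m+\ell_jL/2$, so the selected one has increment
\[
 \sigma=\sigma_y:=\frac{Lm}{2^{y+1}}\geq\frac{m\sqrt L}{2}\geq\frac{mK}{2}.
\]
All other increments are zero. By Lemma~\ref{lem:profit}, $P^*\geq\sigma/4$ and
\[
 \frac{P(\delta)}{P^*}\leq
 \phi(\ell,\delta):=\min\Bigl\{1,\frac{4(1+2Z(\delta))}{\sigma}\Bigr\}.
\]

Fix $\delta$, and write $\theta=\theta(\delta)$ and $Z=Z(\delta)$. We claim that
$\E[Z/\sigma]\leq8/(mK)$. If $\rho(\delta)$ lies in part 1, then $Z\leq2$. If it
lies in part 3, then
\[
 \E[Z]=\theta\sum_{x\in[L]:\,2^x\leq2m/\theta}\frac1L\cdot\frac{2^x}{m/L}
 \leq\frac\theta m\cdot\frac{4m}{\theta}=4.
\]
In both cases the claim follows from $\sigma\geq mK/2$. If $\rho(\delta)$ lies
in part 5, then
\[
 \E[Z/\sigma]=\frac1{mK}\sum_{y\in[K]:\,\theta\leq2\sigma_y}
              \frac{\theta}{\sigma_y}\leq\frac4{mK},
\]
since the terms form a geometric sequence of ratio two and are at most $2$. In
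the remaining cases $Z=0$. This proves the claim, and therefore
\[
 \E_\ell[\phi(\ell,\delta)]\leq4\Bigl(\frac2{mK}+\frac{16}{mK}\Bigr)
 =\frac{72}{mK}.
\]

Suppose that a protocol of cost $\Gamma$ guarantees
$\E[P(\widehat\delta)]\geq144P^*/(mK)$ on every input. Then
$\E[\phi(\ell,\widehat\delta)]\geq144/(mK)$, so the error term in
Lemma~\ref{lem:hiding}(ii) is at least $72/(mK)$. Since $N=2^{\Omega(n)}$, this
requires $\Gamma=2^{\Omega(n)}$. As $mK=\Theta(n\log\log n)$, the theorem
follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:separation}]
Alice and Bob both simulate the query algorithm with shared coins. The party who
can answer a query sends the answer, which is a set or a value and takes
$O(n^2)$ bits on our instances. The queries themselves need not be sent. Now
apply Theorem~\ref{thm:tradeoff}(ii) with $b=\lfloor n/(C(d+1))\rfloor$, for
which $b^{n/(Cb)}\geq b^{d+1}\geq n^d$ when $n$ is large.
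\end{proof}

\section{Beyond finding a contract: estimating its value}\label{sec:beyond}

A principal may want to know whether a project is worth delegating before she
chooses terms. Call $\widehat P$ an \emph{$R$-estimate} if
$P^*/R\leq\widehat P\leq P^*$. Since a contract cannot be evaluated without its
best response, neither of our earlier tasks yields an estimate directly.
Singleton values give the $n^2$-estimate $w^+/n$, by Lemma~\ref{lem:known} and
$w^+\leq W\leq nw^+$. Further communication saves a factor of order $\sqrt n$
and no more.

\begin{theorem}[Estimation threshold]\label{thm:estimate}
Let $f$ be monotone submodular and $c$ monotone supermodular.
\begin{enumerate}
\item[(i)] A deterministic protocol sends $O(n^{3/2})$ numbers and returns a
$2n^{3/2}$-estimate.
\item[(ii)] For large $n$ and every integer $1\leq t\leq\sqrt n/24$, every
protocol that returns an $n^{3/2}/(100t)$-estimate with probability at least
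$2/3$ communicates $\Omega\bigl((\sqrt n/3)^{t+1}\bigr)$ bits.
\end{enumerate}
\end{theorem}

In particular, no protocol with polynomial communication returns an
$o(n^{3/2})$-estimate.

The exponent has two sources. Alice can summarize $f$ by fewer than $\sqrt n$
additive functions, from which Bob determines $W$ within a factor $2\sqrt n$.
Passing from $W$ to $P^*$ costs another factor $n$. For the lower bound, a chain
of actions creates welfare of order $n$ with profit only $O(1)$. The chain masks
every small set in a second group of actions, where a profitable set of size
$\Theta(\sqrt n)$ may be hidden. The details are in
Appendix~\ref{app:estimate}.

\section{Conclusion and discussion}\label{sec:conclusion}

We have determined the approximability of contracts with submodular rewards and
supermodular costs in the two-party model, which completes the classification
of~\cite{DFGR26} for that model. Singleton rewards locate the candidate
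contracts at almost no cost in communication. The difficulty lies in learning
which candidate the agent will accept. Certifying one gives the ratio
$b^{\Theta(n/b)}$ with $2^{\Theta(b)}$ bits, and guessing one gives
$\Theta(n\log\log n)$ in expectation. These bounds are tight up to the constants
hidden in the notation, which we have not optimized.

Our hard instances use two freedoms. Their rewards span $\Theta(n)$ widely
separated scales, so the retained shares are exponentially small. They also
encode arbitrary set systems in both functions. It would be interesting to know
the right ratios when the optimal retained share is at least inverse polynomial,
or when $f$ is gross substitutes and $c$ is an arbitrary supermodular function.

\clearpage
\appendix

\section{Proof of the estimation threshold}\label{app:estimate}

Given an ordering of the actions, the \emph{marginal vector} of a set function
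assigns to each action its marginal value with respect to its predecessors. Let
$a$ be a marginal vector of the submodular $f$, and let $d$ be a marginal vector
of the supermodular $c$. Telescoping a set $T$ along the ordering gives
\begin{equation}\label{eq:marginal}
 a(T)\leq f(T)\qquad\text{and}\qquad d(T)\geq c(T),
\end{equation}
with equality when $T$ is a prefix of the ordering.

\begin{proof}[Proof of Theorem~\ref{thm:estimate}, part (i)]
Bob sends his singleton costs. If $w\leq0$, Alice outputs $0$. Otherwise she
sets $y_j=c_j$ for all $j$ and repeats the following step. If some marginal
vector $a$ of $f$ satisfies
\[
 \sum_j(a_j-y_j)^+>w\sqrt n,
\]
she records $a$ and replaces each $y_j$ by $\max\{y_j,a_j\}$. Because
$a_j\leq f_j\leq c_j+w$, the sum of the $y_j$ can rise by at most $nw$ in total.
So she records fewer than $\sqrt n$ vectors, and she sends them to Bob.

Bob returns the largest value $\beta$ of $a(T)-c(T)$ over recorded vectors $a$
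and sets $T$, or $\beta=0$ if nothing was recorded. Let
$\widehat W=\max\{w,\beta\}$. By~\eqref{eq:marginal}, $\widehat W\leq W$.

For the reverse comparison, take an ordering that begins with a set $S$ of
maximum welfare. Let $a^*$ and $d$ be the marginal vectors of $f$ and $c$ for
this ordering. With the final vector $y$,
\[
 W=\sum_{j\in S}(a^*_j-d_j)
 \leq\sum_j(a^*_j-y_j)^++\sum_j(y_j-d_j)^+.
\]
The first sum is at most $w\sqrt n$, because Alice stopped. Each $y_j$ equals
either $c_j\leq d_j$ or a coordinate of a recorded vector. The second sum is
therefore at most $\sum_a\sum_j(a_j-d_j)^+$, where $a$ ranges over the recorded
vectors. For one such vector and $T=\{j:a_j>d_j\}$,
\[
 \sum_j(a_j-d_j)^+=a(T)-d(T)\leq a(T)-c(T)\leq\beta.
\]
Hence $W\leq\sqrt n(w+\beta)\leq2\sqrt n\,\widehat W$.

Alice outputs $\widehat P=\widehat W/n$. By Lemma~\ref{lem:known},
\[
 \widehat P\leq W/n\leq P^*\leq W\leq2n^{3/2}\widehat P.\qedhere
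\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}, part (ii)]
Let $m=\lfloor n/2\rfloor\geq n/3$. By Bertrand's postulate there is a prime $p$
with $\sqrt n/3\leq p\leq\sqrt{n/2}$. Note that $t\leq p/8$. Put
$q=\lfloor m/t\rfloor\geq m/(2t)$.

We build a ranked instance. Ranks $1,\ldots,m$ are single actions of weights
$1,\ldots,m$. Rank $m+1$ consists of $p^2$ actions of weight $q$, identified
with $\mathbb F_p^2$. Any remaining actions have weight zero and later ranks of
their own. Identify $[N]$, for $N=p^{t+1}$, with the polynomials over
$\mathbb F_p$ of degree at most $t$. Given an input $(X,Y)$ of
Theorem~\ref{thm:disj}, both families contain the singletons outside rank $m+1$.
Alice's family also contains all subsets of the graphs of polynomials in $X$.
Bob's contains all subsets of the graphs of polynomials in $Y$.

Suppose that $X\cap Y=\varnothing$. Distinct polynomials agree in at most $t$
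points, so a feasible subset of rank $m+1$ has weight at most $tq\leq m$. Every
increment is then at most $1$, and Lemma~\ref{lem:profit} gives $P^*\leq2$.

Suppose that $X\cap Y\neq\varnothing$, and let $\delta=q/(2M^{m+1})$. A feasible
subset $T$ of rank $m+1$ gives the agent utility $|T|q/2$. The largest such
subsets have size $p$ and give $pq/2\geq pm/(4t)\geq2m$. Every other feasible
set gives at most $m$. By Lemma~\ref{lem:encoding},
\[
 P^*\geq P(\delta)=\frac{pq}{2}\geq\frac{pm}{4t}\geq\frac{n^{3/2}}{36t}.
\]

An $n^{3/2}/(100t)$-estimate is thus at most $2$ in the first case and at least
$100/36>2$ in the second. With one more bit it decides disjointness. By
Theorem~\ref{thm:disj}, the protocol communicates
$\Omega(N)=\Omega\bigl((\sqrt n/3)^{t+1}\bigr)$ bits.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BDFKNR12}
A.~Badanidiyuru, S.~Dobzinski, H.~Fu, R.~Kleinberg, N.~Nisan, and
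T.~Roughgarden. Sketching valuation functions. In \emph{SODA}, 2012.

\bibitem{BBM08}
M.-F. Balcan, A.~Blum, and Y.~Mansour. Item pricing for revenue maximization.
In \emph{EC}, 2008.

\bibitem{BDFS26}
E.~Baldwin, P.~D\"utting, M.~Feldman, and M.~Schlesinger. Combinatorial
contracts through demand types. arXiv:2604.15125, 2026.

\bibitem{CTT19}
S.~Chawla, Y.~Teng, and C.~Tzamos. Buy-many mechanisms are not much better than
item pricing. In \emph{EC}, 2019.

\bibitem{DLL26}
X.~Deng, H.~Li, and C.~Liu. Approximating combinatorial contracts with arbitrary
costs. arXiv:2609.35803, 2026.

\bibitem{DDPP24}
R.~Deo-Campo Vuong, S.~Dughmi, N.~Patel, and A.~Prasad. On supermodular
contracts and dense subgraphs. In \emph{SODA}, 2024.

\bibitem{DEFK21}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim. Combinatorial contracts.
In \emph{FOCS}, 2021.

\bibitem{DEFK25}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim. Multi-agent combinatorial
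contracts. In \emph{SODA}, 2025.

\bibitem{DFG24}
P.~D\"utting, M.~Feldman, and Y.~Gal-Tzur. Combinatorial contracts beyond gross
substitutes. In \emph{SODA}, 2024.

\bibitem{DFGR26}
P.~D\"utting, M.~Feldman, Y.~Gal-Tzur, and A.~Rubinstein. When contracts get
complex: Information-theoretic barriers. In \emph{SODA}, 2026. Full version:
arXiv:2403.09794.

\bibitem{DFT24}
P.~D\"utting, M.~Feldman, and I.~Talgam-Cohen. Algorithmic contract theory: A
survey. \emph{Foundations and Trends in Theoretical Computer Science}, 2024.

\bibitem{DRT19}
P.~D\"utting, T.~Roughgarden, and I.~Talgam-Cohen. Simple versus optimal
contracts. In \emph{EC}, 2019.

\bibitem{EFS24}
T.~Ezra, M.~Feldman, and M.~Schlesinger. On the (in)approximability of
combinatorial contracts. In \emph{ITCS}, 2024.

\bibitem{FY25}
M.~Feldman and L.~Yashin. Ultra efficient contracts: Pushing the boundaries of
tractable contract design. arXiv:2506.18008, 2025.

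\bibitem{KS92}
B.~Kalyanasundaram and G.~Schnitger. The probabilistic communication complexity
of set intersection. \emph{SIAM Journal on Discrete Mathematics},
5(4):545--557, 1992.

\bibitem{Nis02}
N.~Nisan. The communication complexity of approximate set packing and covering.
In \emph{ICALP}, 2002.

\bibitem{NS06}
N.~Nisan and I.~Segal. The communication requirements of efficient allocations
and supporting prices. \emph{Journal of Economic Theory}, 129(1):192--224, 2006.

\bibitem{Raz92}
A.~A. Razborov. On the distributional complexity of disjointness.
\emph{Theoretical Computer Science}, 106(2):385--390, 1992.

\end{thebibliography}

\end{document}
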